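# Light-cone Hamiltonian flow for positronium. Analytic spectrum and exact rotational invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second-order flow-equation Hamiltonian of front-form QED is solved analytically for positronium at weak coupling. All levels are obtained through order $\alpha^4$ for every regular similarity function, and through order $\alpha^5$ for the exponential one. No regular similarity function gives the fine structure of QED. One further unitary transformation yields a second-order Hamiltonian that does so for all levels, is exactly rotationally invariant, and needs no ultraviolet cutoff.

**Contents**

1. Introduction
2. Formulation of the problem
3. Rotational invariance
4. Mass spectrum of positronium
5. Conclusion

A. The weak-coupling expansion
B. The matrix elements in the exchange channel
C. The matrix elements in the annihilation channel

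## 1 Introduction

Flow equations and similarity renormalization [1] replace a field Hamiltonian by an effective one that can be solved in a few-body sector. In the front form, rotations about the transverse axes contain the interaction. Truncating the flow can therefore split the members of a multiplet. Positronium is the standard test of such errors, since its levels are known from QED.

Gubankova and Papp [2] solved the second-order Hamiltonian of Ref. [3] numerically, at $\alpha=0.3$ and one cutoff, for three similarity functions. They found nearly degenerate multiplets and a small dependence on the similarity function. They left the cutoff dependence open.

Analytical work has concentrated on spin splittings. Jones, Perry and Głazek [4] obtained the ground-state hyperfine splitting at order $\alpha^4$. Brisudova and Perry [5] recovered the spin-spin forces by a rotation in spin space. Gubankova and Wegner [6] expected that the remaining $\alpha^4$ terms would require interactions of order $e^4$ and $e^6$.

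Numerical work with one-photon exchange [7–10] has found a logarithmic ultraviolet instability. Subtracting the responsible term removes it, but worsens the rotational symmetry [9]. With another subtraction, fits show an unexpectedly large $\alpha^5$ term [10]. In scalar models the symmetry has been restored approximately, by adding higher-order exchanges [11] or, most recently, by superposing the split states [12].

In the present work we obtain three results.

1. For every regular similarity function, all levels are given through order $\alpha^4$ by Eq. (20). They depend on the function through one number $\nu$. Rotational invariance requires $\nu=1$, while the QED values of the S levels require $\nu=1/4$.
2. For the exponential function, whose exchange kernel is that of Refs. [7, 9], all levels are given through order $\alpha^5$ in closed form in the cutoff, Eq. (23). At this order only the $^3S_1$ multiplets split.
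3. An explicit generator leads to the second-order interaction (12). It is exactly rotationally invariant, has a continuum limit for $\alpha<1/4\pi$, and reproduces every QED level through order $\alpha^4$.

We use three ideas from elsewhere. Mass operators that commute with the free spin go back to Bakamjian and Thomas [13]. The equivalence of off-shell retardation terms with $1/r^2$ potentials is familiar in nonrelativistic effective theories [14]. Contact terms of order $\alpha^5$ from relativistic intermediate momenta are classical in positronium theory [15].

## 2 Formulation of the problem

We set the electron mass to one and write $\bar x=1-x$. The bound-state equation of Ref. [2] is

$$
M^2\psi=\frac{1+k_\perp^2}{x\bar x}\,\psi+\int dx'\,d^2k_\perp'\,V_{\rm eff}\,\psi(x',\vec k_\perp'),\qquad \frac{1+k_\perp^2}{x\bar x}\le \Lambda^2+4, \tag{1}
$$

with

$$
V_{\rm eff}=-\frac{\alpha}{4\pi^2}\,\frac{j_1^\mu j_2^\lambda B_{\mu\lambda}+\kappa\,a^\mu a'^{\lambda*}C_{\mu\lambda}}{\sqrt{x\bar x x'\bar x'}} . \tag{2}
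$$

Here $j_{1,2}$ are the electron and positron currents, and $a,a'$ are the pair currents of the final and initial state. Annihilation is included for $\kappa=1$ and omitted for $\kappa=0$. In the frame $P_\perp=0$,

$$
B_{\mu\lambda}=\frac{g_{\mu\lambda}}{Q^2}+\Big(\frac{g_{\mu\lambda}}{Q^2}-\frac{\eta_\mu\eta_\lambda}{q^{+2}}\Big)\xi^2\tau(\xi),\qquad
C_{\mu\lambda}=\frac{g^\perp_{\mu\lambda}}{\Omega}-\frac{\eta_\mu\eta_\lambda}{P^{+2}}, \tag{3}
$$

$$
\tau(\xi)=\frac{1-\vartheta(\xi)/\xi}{1-\xi^2},\qquad
\frac1\Omega=\frac{1+\vartheta(\beta)}{2M_a^2}+\frac{1-\vartheta(\beta)}{2M_b^2}.
$$

The null vector $\eta$ selects plus components. The squared momentum transfers on the two fermion lines are $Q^2(1\pm\xi)$. The free masses of the initial and final state are $M_a$ and $M_b$, and $\beta=(M_a^2-M_b^2)/(M_a^2+M_b^2)$.

The similarity function $f(D;l)$ enters only through the odd function $\vartheta$, which is $\Theta_{e\bar e}-\Theta_{\bar ee}$ in the notation of Ref. [2]. We call $f$ *regular* if $\vartheta$ is continuous on $(-1,1)$ and

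$$
\vartheta(\xi)=\nu\xi+O(\xi^3). \tag{4}
$$

The family $f=\exp(-|D|^\nu l)$ is regular, with $\vartheta=\tanh(\nu\,{\rm artanh}\,\xi)$. The exponential function has $\nu=1$ and $\tau=0$. The Gaussian has $\nu=2$. The sharp cutoff has a nonintegrable collinear singularity [2] and is not considered.

## 3 Rotational invariance

Introduce $\vec p=(\vec k_\perp,p_z)$ by $x=\frac12(1+p_z/E)$, where $E=\sqrt{1+p^2}$. The domain becomes the ball $p\le\Lambda/2$, and $dx\,d^2k_\perp=2x\bar x\,d^3p/E$. We absorb the square root of this Jacobian into $\psi$ and rotate the helicities into canonical spins. This map is unitary, and Eq. (1) becomes

$$
M^2=4(1+h),\qquad h=p^2+\alpha K,\qquad K=K_{ex}+\kappa K_{an}. \tag{5}
$$

Appendices B and C give, without approximation,

$$
K_{ex}=-\frac1{8\pi^2\sqrt{EE'}}\Big[\frac{1+\xi^2\tau}{Q^2}\,N-\tau\,\frac{(p^2-p'^2)^2}{EE'Q^4}\,j_1^+j_2^+\Big], \tag{6}
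$$

$$
K_{an}=\frac{\sqrt{EE'}}{\pi^2}\,U(\vec p)\,{\rm diag}\Big(\frac1\Omega,\frac1\Omega,\frac1{4EE'}\Big)U(\vec p\,'),\qquad U(\vec p)=1-\frac{\vec p\,\vec p^{\,T}}{E(E+1)} . \tag{7}
$$

The matrices in Eq. (7) act on the spin triplet, identified with $\mathbb C^3$, and vanish on the singlet. In Eq. (6), $N=j_1^\mu j_{2\mu}$ and $j^+=j^0+j^3$. With $\hat\alpha^\mu=\gamma^0\gamma^\mu$ and $e^y=\sqrt{E/E'}$,

$$
j_1^{0,3}=w^\dagger(\vec p)\hat\alpha^{0,3}w(\vec p\,'),\qquad
j_1^{1,2}=w^\dagger(\vec p)\hat\alpha^{1,2}e^{y\hat\alpha^3}w(\vec p\,'),\qquad
w=\begin{pmatrix}\sqrt{E+1}\\ \vec\sigma\cdot\vec p/\sqrt{E+1}\end{pmatrix}. \tag{8}
$$

The current $j_2$ follows by reversing both momenta. With $\vec q=\vec p-\vec p\,'$,

$$
Q^2=q^2-p_zp_z'\frac{(E-E')^2}{EE'},\qquad \xi=-\Big(\frac{p_z}E-\frac{p_z'}{E'}\Big)\frac{p^2-p'^2}{Q^2}. \tag{9}
$$

We denote by $N_0$ the rotationally invariant expression obtained from $N$ by setting $y=0$.

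**Small momenta.** Extend $K$ by zero outside the ball, which does not change the negative spectrum of $h$. Let $K_0=-1/(2\pi^2q^2)$ be the kernel of $-1/r$, and let $\rho=p+p'$. Let $K_\pm$ be the even and odd parts of $K$ under reversal of both momenta. Appendix B shows that

$$
|K-K_0|\le C\,\frac{\min(\rho,\rho^2)}{q^2},\qquad |K_-|\le C\,\frac{\rho^3}{q^2},\qquad |K_+-K_0-K_2|\le C\,\frac{\rho^4}{q^2}, \tag{10}
$$

where

$$
K_2=K_B+\frac{p^2+p'^2}4K_0+\Big[-\frac14+(1-\nu)\frac{q_\perp^2}{q^2}\Big]\mathcal R,\qquad
\mathcal R=\frac{(p^2-p'^2)^2}{2\pi^2q^4}. \tag{11}
$$

Here $K_B$ is the Breit–Pauli potential of positronium. The kernel $K_2$ is homogeneous of degree zero and bounded by $C\rho^2/q^2$. The term with $q_\perp^2$ breaks rotational invariance at the order of the fine structure.

**An invariant interaction.** Block-diagonalization fixes the Hamiltonian only up to a unitary transformation inside each block [2]. We use this freedom to reach

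$$
K^\star=\frac{\sqrt{EE'}}{2\pi^2}\Big[-\frac{N_0}{4EE'q^2}+\frac{2(E-E')^2}{q^4}+\kappa\,\frac{U(\vec p)U(\vec p\,')}{E^2+E'^2}\Big]. \tag{12}
$$

This kernel commutes with $\vec J=\vec L+\vec S$. Its levels thus form exactly degenerate multiplets, for every $\alpha$ and $\Lambda$. The coefficient of the middle term is chosen to match QED, as Section 4 shows.

Let $K$ belong to the exponential function, and let $\Lambda$ be finite. Then $K=K^\star$ for $p=p'$. Define the anti-Hermitian kernel

$$
X=\frac{K^\star-K}{p^2-p'^2}.
$$

The difference $N-N_0$ and the annihilation terms contribute $O(q^{-2})$ to $X$. The rest is a sum of $(E-E')/(q^2Q^2)$ and $(E-E')/q^4$ with smooth coefficients. Since $E-E'=\vec p\cdot\vec q/E+O(q^2)$,

$$
X=\frac{\omega(\vec p,\hat q)}{q^3}+O(q^{-2}),
$$

with $\omega$ bounded and odd in $\hat q$. By the Calderón–Zygmund theorem for odd kernels [16], the principal value of the first term is a bounded operator on $L^2$. The second is bounded on the ball by Schur's test. Hence $[p^2,X]=K^\star-K$ as operators, and

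$$
e^{-\alpha X}\,h\,e^{\alpha X}=h^\star+O(\alpha^2),\qquad h^\star=p^2+\alpha K^\star, \tag{13}
$$

in operator norm at fixed $\Lambda$.

So $h^\star$ is the second-order effective Hamiltonian obtained by continuing the exponential flow with the generator $-\alpha X$ for a unit interval. This generator acts only on internal variables and preserves the kinematical symmetries. The terms of order $\alpha^2=O(e^4)$ are dropped, as they are in Eq. (2). They affect the levels at order $\alpha^4$, which is why the two truncations have different spectra.

**Removal of the cutoff.** We have $w^\dagger w=2E$ and $\|1-\sum_i\hat\alpha^i\otimes\hat\alpha^i\|\le4$, so $|N_0|\le16EE'$. Also $|E-E'|\le q$, $|U|\le1$ and $q^2\le2(E^2+E'^2)$. The bracket in Eq. (12) is therefore bounded by $8/q^2$. Kato's inequality $1/r\le\frac\pi2p$ [17], applied to the momentum-space function $\sqrt E\,|\psi|$, gives

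$$
(1-4\pi\alpha)E^2\le1+h^\star\le(1+4\pi\alpha)E^2 \tag{14}
$$

for all $\Lambda\le\infty$.

For $\alpha<1/4\pi$ the form without cutoff is thus closed and positive, and defines a self-adjoint mass operator. Compactly supported functions are dense in its domain. Each min-max level therefore decreases to its cutoff-free value as $\Lambda\to\infty$.

The exponential flow Hamiltonian itself has no such limit. For every $\alpha>0$ its lowest $M^2$ tends to $-\infty$. This instability is known from Refs. [7–9], and Appendix B contains a short proof.

## 4 Mass spectrum of positronium

Fix the principal quantum number $n$ and let $\alpha\to0$. Appendix A shows that, for a kernel obeying Eq. (10), $h$ has exactly $4n^2$ eigenvalues near the Bohr level. Up to $o(\alpha^5)$ they are the eigenvalues of the following matrix on the Coulomb shell:

$$
-\frac{\alpha^2}{4n^2}+\alpha^4\langle K_2\rangle+\frac{\alpha^5}{n^3}\,\delta_{l0}\,\mathcal C+\mathcal O . \tag{15}
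$$

Brackets denote matrices between eigenfunctions of $p^2-1/r$ with eigenvalue $e_n=-1/4n^2$. The term $\mathcal O=O(\alpha^5\ln\alpha)$ is the restriction of $\alpha K_-$ to the shell. The spin matrix $\mathcal C$ is

$$
\mathcal C=-4\pi^3\,{\rm f.p.}\!\int_0^\infty dp\;\overline{K(\vec p,0)^\dagger K(\vec p,0)} . \tag{16}
$$

The bar averages over directions, and f.p. means that the power divergences at $p=0$ are dropped.

**Order $\alpha^4$.** In Appendix B we derive

$$
\langle\mathcal R\rangle=\Big\langle\frac1{r^2}\Big\rangle,\qquad
\Big\langle\frac{q_\perp^2}{q^2}\mathcal R\Big\rangle=\Big\langle\frac{3-\cos^2\theta}{4r^2}\Big\rangle . \tag{17}
$$

The mass is $M=2+h-h^2/4+O(\alpha^6)$. On the shell $p^2$ acts as $e_n+1/r$, so

$$
-\tfrac14e_n^2+\tfrac14\langle\{p^2,K_0\}\rangle=-\tfrac14\langle p^4\rangle-\tfrac14\langle r^{-2}\rangle .
$$

The coefficient of $\alpha^4$ in $M$ is therefore the matrix

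$$
\Big\langle-\frac{p^4}4+K_B\Big\rangle+\Big\langle\frac1{r^2}\Big[-\frac12+(1-\nu)\frac{3-\cos^2\theta}4\Big]\Big\rangle . \tag{18}
$$

The first bracket is the QED result [18]. It is diagonal in the basis $|nlsjJ_z\rangle$, with eigenvalues $A_{\rm QED}/n^3$, where

$$
A_{\rm QED}=\frac{11}{64n}-\frac1{2(2l+1)}+\epsilon_{lsj}. \tag{19}
$$

Here $\epsilon=0$ for singlets and $\epsilon=\frac13+\frac\kappa4$ for $^3S_1$. For the other triplets $\epsilon=d_{lj}/[4(2l+1)]$, with

$$
d_{l,l+1}=\frac{3l+4}{(l+1)(2l+3)},\qquad d_{ll}=-\frac1{l(l+1)},\qquad d_{l,l-1}=-\frac{3l-1}{l(2l-1)} .
$$

The radial matrix elements of $r^{-2}$ in one shell vanish for $l\ne l'$ [19], and equal $1/[2n^3(2l+1)]$ for $l=l'$. Within fixed $l$, the Legendre polynomial $P_2(\cos\theta)$ acts as $[l(l+1)-3L_z^2]/[(2l-1)(2l+3)]$.

**For every regular similarity function and fixed $\Lambda$, the masses are thus the eigenvalues of**

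$$
\boxed{M=2-\frac{\alpha^2}{4n^2}+\frac{\alpha^4}{n^3}\Big\{A_{\rm QED}+\frac1{12(2l+1)}\Big[1-4\nu+(\nu-1)\frac{l(l+1)-3L_z^2}{(2l-1)(2l+3)}\Big]\Big\}+O(\alpha^5\ln\alpha).} \tag{20}
$$

For singlets and S states this matrix is already diagonal. For the other triplets it consists of blocks of size at most three, labelled by $l$ and $J_z$.

Two special cases, at order $\alpha^4$, are

$$
M(nS)-M_{\rm QED}(nS)=\frac{(1-4\nu)\alpha^4}{12n^3},\qquad
M(n^1P_1,0)-M(n^1P_1,\pm1)=\frac{(\nu-1)\alpha^4}{60n^3}, \tag{21}
$$

where the second argument is $J_z$. The S-state shift is independent of spin, so the hyperfine splitting of Ref. [4] holds for every $\nu$. The S levels themselves are correct only for $\nu=1/4$, while all multiplets are degenerate only for $\nu=1$. **No regular similarity function reproduces the QED fine structure.** For $\nu=1$ every level is displaced by

$$
\Delta M=-\frac{\alpha^4}{4n^3(2l+1)} . \tag{22}
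$$

**Comparison with published numbers.** Ref. [2] lists $B=4(2-M)/\alpha^2$ at $\alpha=0.3$.

- For the Gaussian, Eq. (21) gives a $2^1P_1$ splitting $\delta B=-\alpha^2/120=-7.5\times10^{-4}$. Table 3 of that work has $-7.47\times10^{-4}$.
- For the exponential function this splitting vanishes at order $\alpha^4$. The listed value is $-1.3\times10^{-5}$.
- Eq. (22) raises $B$ by $0.00375$ for the four $2P$ levels. The listed excesses lie between $0.0042$ and $0.0059$.

The listed $2^3P_1$ and $^3S_1$ splittings are not reproduced by our leading terms, in some cases not even in sign. Our asymptotic formulas do not control finite-grid results at $\alpha=0.3$.

The subtraction of Ref. [9] adds $\frac12\{p_\perp^2,1/r\}$ to $K_2$ for antiparallel spins. Its expectation value in the $1S$ state is $1/4$, which cancels Eq. (22) for $J_z=0$ but not for $J_z=\pm1$. This is consistent with both the good ground-state masses and the larger splittings found there.

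**Order $\alpha^5$.** We now take the exponential function and first show that $\mathcal O$ does not contribute. The kernel is invariant under reversing both momenta and exchanging the spins. Hence $K_-$ connects only a singlet with a triplet of opposite orbital parity.

Two such states are never degenerate at order $\alpha^4$. Apart from the common term $11/64n$, the singlet coefficients in Eq. (20) form the increasing sequence $-3/[4(2l+1)]$. For $l\ge1$,

$$
-\frac6{2l-1}<d_{lj}<\frac6{2l+3},
$$

so each triplet lies strictly between the singlets with $l-1$ and $l+1$. The $^3S_1$ coefficient is $-5/12$ or $-1/6$, and neither belongs to the sequence. Thus $\mathcal O$ enters only in second order, as $O(\alpha^6\ln^2\alpha)$.

Appendix C shows that $\mathcal C$ is diagonal in $s$ and $J_z$, and evaluates it. **All levels of the exponential flow Hamiltonian are therefore**

$$
\boxed{M=2-\frac{\alpha^2}{4n^2}+\frac{\alpha^4}{n^3}\Big[A_{\rm QED}-\frac1{4(2l+1)}\Big]+\frac{\alpha^5}{n^3}\,\delta_{l0}\,\mathcal C+o(\alpha^5),} \tag{23}
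$$

with $\mathcal C$ given in Table 1.

| State | $\kappa$ | $I(v)$ | $\pi\mathcal C$ |
|---|---|---|---|
| $^1S_0$ | 0, 1 | $\frac1{v^4}+\frac1{v^2}+\frac1{12}+\frac1{6(1-v^2)}$ | $\frac1{3v^3}+\frac1v-\frac v{12}-\frac16{\rm artanh}\,v$ |
| $^3S_1,\ J_z=\pm1$ | 0 | $\frac1{v^4}-\frac1{3v^2}$ | $\frac1{3v^3}-\frac1{3v}$ |
| $^3S_1,\ J_z=0$ | 0 | $\frac1{v^4}-\frac1{3v^2}+\frac1{12}+\frac1{6(1-v^2)}$ | $\frac1{3v^3}-\frac1{3v}-\frac v{12}-\frac16{\rm artanh}\,v$ |
| $^3S_1,\ J_z=\pm1$ | 1 | $\frac1{v^4}-\frac4{3v^2}+\frac1{3(2-v^2)^2}$ | $\frac1{3v^3}-\frac4{3v}-\frac v{12(2-v^2)}-\frac{{\rm artanh}(v/\sqrt2)}{12\sqrt2}$ |
| $^3S_1,\ J_z=0$ | 1 | $\frac1{v^4}-\frac4{3v^2}+\frac13$ | $\frac1{3v^3}-\frac4{3v}-\frac v3$ |

*Table 1. The coefficients of order $\alpha^5$, with $v=\Lambda/\sqrt{\Lambda^2+4}$. The function $I$ is the integrand in $\pi\mathcal C=-{\rm f.p.}\int_0^vI(v')\,dv'$.*

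Only the $^3S_1$ multiplets split at this order, with $J_z=0$ lowest. Without annihilation the splitting grows like $-\alpha^5\ln\Lambda/(6\pi n^3)$. Annihilation cancels this logarithm exactly, and the coefficient of $\alpha^5/n^3$ in the splitting tends to

$$
-\frac1\pi\Big[\frac14-\frac{\ln(1+\sqrt2)}{12\sqrt2}\Big].
$$

The singlet S levels keep their logarithm in both cases.

**The invariant Hamiltonian.** The kernel $K^\star$ is even. It obeys Eq. (10) uniformly for $1\le\Lambda\le\infty$; at large momenta this follows from $|K^\star|\le C\sqrt{EE'}/q^2$. Its middle term is $\mathcal R/2$ at small momenta, so

$$
K_2^\star=K_B+\tfrac14(p^2+p'^2)K_0+\tfrac14\mathcal R .
$$

By Eq. (17), the second bracket of Eq. (18) is now absent. Also $\mathcal O=0$. **Every level of $h^\star$ is exactly $(2j+1)$-fold degenerate in $J_z$ and satisfies**

$$
\boxed{M^\star=2-\frac{\alpha^2}{4n^2}+\frac{\alpha^4}{n^3}A_{\rm QED}+O(\alpha^5),} \tag{24}
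$$

uniformly for $1\le\Lambda\le\infty$.

## 5 Conclusion

The dependence of the flow Hamiltonian on the similarity function is as large as the fine structure itself. It is governed by the single slope $\nu$. The Gaussian function breaks rotational invariance at order $\alpha^4$. The exponential function breaks it first at order $\alpha^5$, but misplaces every level at order $\alpha^4$.

These defects and the ultraviolet instability can all be removed within second order. The Hamiltonian $h^\star$ has exact multiplets, a continuum limit at the physical coupling, and the complete QED fine structure.

One coefficient of $K^\star$ was fixed by matching to QED, rather than by computing the fourth-order flow. Radiative corrections are absent from all Hamiltonians considered here, so their $\alpha^5$ terms are not those of QED. Including such corrections in an invariant way remains open.

## A The weak-coupling expansion

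Let $K$ be Hermitian, obey Eq. (10), and be continuous in $\vec p\,'$ at $0$ for almost every $\vec p$. Put $W=K-K_0$, $H=p^2-\alpha/r$ and $e=\alpha^2e_n$. Let $P$ be the eigenprojection of $H$ at $e$. Put $A=p^2+\alpha^2$ and $\|\psi\|_\pm=\|A^{\pm1/2}\psi\|$. All constants depend only on $n$ and on the bounds for the kernel.

**Location of the levels.** Since $\rho\le q+2\sqrt{pp'}$,

$$
|W|\le C\Big(\frac1q+\frac{2\sqrt{pp'}}{q^2}\Big).
$$

The kernel of $r^{-2}$ is $1/4\pi q$. Hardy's inequality $r^{-2}\le4p^2$ and Kato's inequality therefore give $\pm W\le Cp^2$. So $h$ lies between the operators $(1\pm C\alpha)p^2-\alpha/r$. By min-max, it has $4n^2$ eigenvalues in $e+O(\alpha^3)$, separated from the remaining spectrum by a distance of order $\alpha^2$.

**A basic estimate.** Let $\phi$ be a normalized state of the shell, obtained by scaling a fixed state at $\alpha=1$. Let $\phi_0$ be the value of the latter at $r=0$. Then

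$$
|\phi(\vec p)|\le\frac{C\alpha^{5/2}}{(p^2+\alpha^2)^2},\qquad \alpha^{-3/2}\!\int\phi\,d^3p=(2\pi)^{3/2}\phi_0 .
$$

From $\rho^2/q^2\le2+8p'^2/q^2$ we get

$$
\alpha^{-3/2}\!\int\frac{\rho^2}{q^2}\,|\phi(\vec p\,')|\,d^3p'\le C. \tag{A1}
$$

Indeed, the second term is bounded by a multiple of $\alpha\int d^3p'/[(p'^2+\alpha^2)q^2]$. This convolution of symmetric decreasing functions is largest at $p=0$, where it equals $2\pi^2$. For fixed $p$ and $\delta>0$, the region $p'>\delta$ contributes only $O(\alpha)$ to Eq. (A1). Hence $g=W\phi$ satisfies

$$
|g(\vec p)|\le\frac{C\alpha^{3/2}}{1+p},\qquad \alpha^{-3/2}g(\vec p)\to(2\pi)^{3/2}W(\vec p,0)\phi_0\quad\text{a.e.} \tag{A2}
$$

In particular $\|g\|_-=O(\alpha^{3/2})$.

**Reduction to the shell.** Let $G(z)=(1-P)(H-z)^{-1}$. By scaling, for $z=e+O(\alpha^3)$ it is uniformly bounded from the minus to the plus norm. In that norm it differs from $G=G(e)$ by $O(\alpha)$.

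The eigenvalues of $h$ near $e$, with multiplicities, are the values $z$ that are eigenvalues of the Schur complement

$$
F(z)=e+\alpha PWP-\alpha^2PW\,G(z)[1+\alpha WG(z)]^{-1}WP .
$$

This matrix is Hermitian and nonincreasing in $z$, so each of its ordered eigenvalues crosses $z$ once. By Eq. (A2),

$$
F(z)=e+\alpha PWP-\alpha^2PWGWP+O(\alpha^6). \tag{A3}
$$

**The second-order term.** Write $H-e=A+T$, with $T=-\alpha/r-\alpha^2-e$. Then $G-A^{-1}=-PA^{-1}-GTA^{-1}$. Eq. (A2) and Hardy's inequality give

$$
\|A^{-1}g\|=O(\alpha),\quad \|Pg\|=O(\alpha^3),\quad \|TA^{-1}g\|_-=O(\alpha^2),\quad \|Gg\|_+=O(\alpha^{3/2}).
$$

Replacing $G$ by $A^{-1}$ thus changes Eq. (A3) by $O(\alpha^{11/2})$. By dominated convergence, the second-order term between states $\phi,\phi'$ is

$$
-(2\pi)^3\alpha^5\,\phi_0^\dagger\int\frac{d^3p}{p^2}\,W(\vec p,0)^\dagger W(\vec p,0)\,\phi_0'+o(\alpha^5). \tag{A4}
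$$

**The first-order term.** Write $W=K_2+K_-+Z$. By scaling, $K_2$ contributes exactly $\alpha^4\langle K_2\rangle$. The other two kernels obey

$$
|K_-|\le C\frac{\rho^2}{q^2}\min(\rho,1),\qquad |Z|\le C\frac{\rho^2}{q^2}\min(\rho^2,1).
$$

Split the integration into the regions $p'<p$ and $p<p'$, and apply Eq. (A1) to the smaller momentum. For $K_-$ this gives

$$
\|\mathcal O\|\le C\alpha^5\int\frac{\min(p,1)}{(p^2+\alpha^2)^2}\,d^3p=O(\alpha^5\ln\alpha).
$$

For $Z$ the outer integrand is dominated by $C\alpha^5\min(p^2,1)/p^4$, which is integrable. The Schrödinger equation gives

$$
\alpha^{-5/2}\phi(\vec p)\to-(2\pi)^{3/2}K_0(\vec p,0)\phi_0/p^2 .
$$

So $Z$ contributes the expression (A4) with $W^\dagger W$ replaced by $K_0(Z+Z^\dagger)$.

At the argument $(\vec p,0)$, the two integrands add up to

$$
K^\dagger K-K_0^2-K_0(K_2+K_2^\dagger)-K_0(K_-+K_-^\dagger).
$$

The last term averages to zero over directions. The two before it are the pure powers $p^{-4}$ and $p^{-2}$, whose subtraction defines the finite part. Since $|\phi_0|^2=\delta_{l0}/(8\pi n^3)$, Eqs. (15) and (16) follow.

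The dominating functions also bound Eq. (A4) and the $Z$ term by $C\alpha^5$. This proves the uniformity in Eq. (24).

## B The matrix elements in the exchange channel

**The kernel.** A light-front helicity spinor has the form $(p^++\gamma^0+\hat\alpha_\perp\cdot p_\perp)\chi/\sqrt{p^+}$, with $\hat\alpha^3\chi=\chi$. Rescaling $p^+$ by $e^\zeta$ multiplies it by $e^{\zeta\hat\alpha^3/2}$. In the rest frame of the pair, the two helicity spinors equal $w$ times a unitary matrix, the Melosh rotation.

The boost from that frame has $e^\zeta=P^+/2E$ for both particles. By boost invariance, each matrix element may be evaluated at $P^+=2\sqrt{EE'}$. The final and initial rapidities are then $-y$ and $y$. The two boosts cancel in $j^0$ and $j^3$ and add in $j^{1,2}$, which gives Eq. (8).

Inserting $p_1^\pm=e^{\pm\zeta}(E\pm p_z)$ and the corresponding positron momenta into the momentum transfers gives Eq. (9). Moreover

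$$
\frac{\xi^2}{q^{+2}}=\frac{(p^2-p'^2)^2}{EE'Q^4}.
$$

Together with the Jacobian, this gives Eq. (6).

**The bounds.** The squared momentum transfer on the electron line is

$$
\frac{(x'\vec k_\perp-x\vec k_\perp')^2+(x-x')^2}{xx'},
$$

and similarly for the positron. On the ball both are comparable to $q^2$. Thus $|\xi|$ stays below a constant less than one, $\tau$ is bounded, and $|K|\le C/q^2$. It remains to prove Eq. (10) for small $\rho$.

Since $|p^2-p'^2|\le\rho q$, Eqs. (4) and (9) give

$$
Q^2=q^2[1+O(\rho^4)],\qquad \xi^2=\frac{q_z^2(p^2-p'^2)^2}{q^4}+O(\rho^4),\qquad \tau=1-\nu+O(\rho^2).
$$

These three functions are even. The currents are analytic near zero, with $y=O(\rho^2)$ and $w^\dagger\hat\alpha^iw'=O(\rho)$. Therefore $N-N_0$ has odd part $O(\rho^3)$ and even part $O(\rho^4)$, while $N_0$ is even. Likewise $j_1^+j_2^+-4$ has odd part $O(\rho)$ and even part $O(\rho^2)$.

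Through second order, $N_0/4EE'=\varrho_1\varrho_2-\vec J_1\cdot\vec J_2$, where

$$
\varrho_1=1-\frac{q^2}8+\frac i4\,\vec\sigma_1\cdot(\vec p\times\vec p\,'),\qquad
\vec J_1=\frac12(\vec p+\vec p\,'+i\vec\sigma_1\times\vec q),
$$

and particle 2 has reversed momenta. The exchange part of $K_B$ is the second-order part of

$$
K_0\big[\varrho_1\varrho_2-\vec J_1\cdot\vec J_2+(\hat q\cdot\vec J_1)(\hat q\cdot\vec J_2)\big]
$$

[18]. Its last term equals $\mathcal R/4$. Hence

$$
-\frac{N_0}{8\pi^2\sqrt{EE'}\,q^2}=K_0+K_B^{ex}+\frac{p^2+p'^2}4K_0-\frac{\mathcal R}4+O(\rho^4/q^2).
$$

The two terms with $\tau$ in Eq. (6) add $-(1-\nu)\mathcal Rq_z^2/q^2$ and $(1-\nu)\mathcal R$. With the annihilation term of Appendix C, this proves Eqs. (10) and (11).

**Proof of Eq. (17).** Let $\Phi(\vec r)$ be homogeneous of degree one and smooth away from the origin, with momentum kernel $\hat\Phi(\vec q)$. The operator

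$$
\mathcal D=[p^2,\Phi]=-2\nabla\Phi\cdot\nabla-\Delta\Phi
$$

is antisymmetric and bounded from $H^1$ to $L^2$. The kernel $(p^2-p'^2)^2\hat\Phi$ defines the form

$$
\langle p^2\phi,\mathcal D\phi'\rangle+\langle\mathcal D\phi,p^2\phi'\rangle .
$$

This holds for Schwartz functions and extends to $H^2$ by Hardy's inequality. On the shell, substitute $p^2\phi=(e_n+1/r)\phi$. The terms with $e_n$ cancel, leaving

$$
-2\int\frac1r\,\nabla\cdot(\phi^\dagger\phi'\,\nabla\Phi)\,d^3r=-2\int\frac{\partial_r\Phi}{r^2}\,\phi^\dagger\phi'\,d^3r .
$$

For $\mathcal R$ we have $\Phi=-r/2$. For $\mathcal Rq_\perp^2/q^2$ we have

$$
\Phi=-\frac r2+\frac{\partial_z^2r^3}{24}=-\frac{r(3-\cos^2\theta)}8 .
$$

Eq. (17) follows.

**Threshold matrix elements.** At $\vec p\,'=0$ we have $Q^2=p^2$. With $t=p/(E+1)$ and $\sigma_p=\vec\sigma\cdot\hat p$, Eq. (8) gives

$$
\frac N{2(E+1)}=1+t^2\sigma_{1p}\sigma_{2p}\sigma_1^3\sigma_2^3+\frac{t^2}{1-t^4}(\sigma_{1p}-t\sigma_1^3)(\sigma_{2p}+t\sigma_2^3)\,\vec\sigma_{1\perp}\!\cdot\vec\sigma_{2\perp}.
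$$

Let $\chi_0$ be the singlet and $\chi_{\vec b}=(\vec\sigma_1\cdot\vec b)\chi_0$ the triplet states. The pair $(\sigma_1^3\sigma_2^3,\ \vec\sigma_{1\perp}\cdot\vec\sigma_{2\perp})$ equals $(-1,-2)$ on $\chi_0$, $(-1,2)$ on $\chi_{\hat z}$, and $(1,0)$ for $\vec b\perp\hat z$. Using $\vec\sigma_2\chi_0=-\vec\sigma_1\chi_0$, we obtain

$$
\begin{aligned}
N\chi_0&=\frac2E\big[(2+3p^2)\chi_0+ip^3\chi_{\hat p\times\hat z}\big],\\
N\chi_{\hat z}&=2(E^2+1)\,\chi_{U\hat z},\\
N\chi_{\vec b}&=4E\,\chi_{U\vec b}\qquad(\vec b\perp\hat z).
\end{aligned} \tag{B1}
$$

**The ultraviolet instability.** Take the exponential function and the helicity state $g(x,k)(\uparrow\downarrow-\downarrow\uparrow)/\sqrt2$, where $k=|\vec k_\perp|$. Annihilation vanishes on this state. By the helicity tables of Ref. [2], the exchange kernel is the average over the relative azimuth $\varphi$ of

$$
-\frac\alpha{2\pi^2}\,\frac{n_0+n_1\cos\varphi}{a_0-2kk'\cos\varphi}.
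$$

For $x,x'\in[\frac14,\frac34]$, these tables give $n_1\ge0$ and $n_0\ge4(1+k^2+k'^2)\ge a_0$. The average is therefore at most $-\alpha/2\pi^2$.

Choose $g=k^{-2}$ for $x\in[\frac14,\frac34]$ and $\mu\le k\le L\mu$, and $g=0$ elsewhere. With $\mu=\Lambda/4L\ge1$ this state lies inside the cutoff, and

$$
\langle g,M^2g\rangle\le\frac{32\pi}3\ln L-\frac\alpha2\ln^2L,\qquad \|g\|^2\le\frac\pi{2\mu^2}.
$$

Taking $\ln L=70/\alpha$ shows that the lowest $M^2$ is at most $-c(\alpha)\Lambda^2$ for large $\Lambda$, with $c(\alpha)>0$.

## C The matrix elements in the annihilation channel

In the rest frame of the pair, $a^0=0$. The spatial current is the two-spinor matrix element of

$$
2E\vec\sigma-\frac{2\vec p\,(\vec\sigma\cdot\vec p)}{E+1}.
$$

It vanishes on the singlet and equals $2\sqrt2\,E\,U(\vec p)\vec b$ on $\chi_{\vec b}$, up to a constant phase. The longitudinal boost leaves $a_\perp$ unchanged and gives $a^+/P^+=a^3/2E$. Inserting this into Eq. (3) yields Eq. (7).

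The kernel $K_{an}$ is even and equals $1/4\pi^2+O(\rho^2)$ on the triplet. Its leading term is the annihilation part of $K_B$.

For the exponential function, $\Omega=2(E^2+E'^2)$. Put $Y=-8\pi^2\sqrt E\,K(\vec p,0)$. Eqs. (7) and (B1) give $Y\chi_0=N\chi_0/p^2$ and

$$
Y\chi_{\hat z}=\Big[\frac{2(E^2+1)}{p^2}-2\kappa\Big]\chi_{U\hat z},\qquad
Y\chi_{\vec b}=\Big[\frac{4E}{p^2}-\frac{4\kappa E}{E^2+1}\Big]\chi_{U\vec b}\quad(\vec b\perp\hat z).
$$

With $v=p/E$, the angular averages are

$$
\overline{U^2}=1-\frac{v^2}3,\qquad \overline{|\hat p\times\hat z|^2}=\frac23,\qquad \overline{U(\hat p\times\hat z)}=0 .
$$

Thus $\overline{Y^\dagger Y}$ is diagonal in $s$ and $J_z$. Since $dp=E^3dv$, Eq. (16) becomes

$$
\pi\mathcal C=-{\rm f.p.}\!\int_0^{\Lambda/\sqrt{\Lambda^2+4}}I\,dv,\qquad I=\frac{E^2}{16}\,\overline{Y^\dagger Y}.
$$

Substituting $E^2=1/(1-v^2)$ gives the third column of Table 1. The antiderivatives in the fourth column are odd in $v$, and hence in $p$. They have no constant term at the origin, so they are the required finite parts.

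## References

1. F. Wegner, Ann. Physik **3**, 77 (1994); S. D. Głazek and K. G. Wilson, Phys. Rev. D **48**, 5863 (1993).
2. E. L. Gubankova and G. Papp, hep-th/9904081.
3. E. L. Gubankova, H.-C. Pauli, F. J. Wegner and G. Papp, hep-th/9809143.
4. B. D. Jones, R. J. Perry and S. D. Głazek, Phys. Rev. D **55**, 6561 (1997).
5. M. Brisudova and R. J. Perry, Phys. Rev. D **54**, 6453 (1996).
6. E. L. Gubankova and F. Wegner, Phys. Rev. D **58**, 025012 (1998).
7. M. Krautgärtner, H.-C. Pauli and F. Wölz, Phys. Rev. D **45**, 3755 (1992); U. Trittmann and H.-C. Pauli, hep-th/9704215; U. Trittmann, hep-th/9705072 and hep-th/9808077.
8. M. Mangin-Brinet, J. Carbonell and V. A. Karmanov, hep-th/0308179.
9. P. Wiecki, Y. Li, X. Zhao, P. Maris and J. P. Vary, arXiv:1404.6234.
10. H. Lamm and R. F. Lebed, arXiv:1606.06358.
11. J. R. Cooke, G. A. Miller and D. R. Phillips, nucl-th/9910013.
12. V. A. Karmanov and E. A. Kupriyanova, arXiv:2611.09193.
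13. B. Bakamjian and L. H. Thomas, Phys. Rev. **92**, 1300 (1953). For front-form models of this type see B. D. Keister and W. N. Polyzou, Adv. Nucl. Phys. **20**, 225 (1991); M. G. Fuda and Y. Zhang, Phys. Rev. C **51**, 23 (1995).
14. N. Brambilla, A. Pineda, J. Soto and A. Vairo, Rev. Mod. Phys. **77**, 1423 (2005).
15. T. Fulton and P. C. Martin, Phys. Rev. **95**, 811 (1954).
16. A. P. Calderón and A. Zygmund, Amer. J. Math. **78**, 289 (1956).
17. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. V, §5.
18. H. A. Bethe and E. E. Salpeter, *Quantum Mechanics of One- and Two-Electron Atoms* (Springer, 1957), §23; V. B. Berestetskii, E. M. Lifshitz and L. P. Pitaevskii, *Quantum Electrodynamics* (Pergamon, 1982), §§83–84.
19. S. Pasternack and R. M. Sternheimer, J. Math. Phys. **3**, 1280 (1962).
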